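\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rank}{rank}

\title{The exact range of Heegaard genus degeneration\\ for simple 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed 3--manifold obtained by gluing simple 3--manifolds $M_1,M_2$ along a connected surface of genus $h$. We determine how the Heegaard genera $g_1,g_2$ of the pieces can compare with the genus $g$ of $M$ when $h$ is small relative to $g$:

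(1) The inequalities
\[ g_1,\,g_2\le \tfrac53\,g+3h,\qquad g_1+g_2\le 3g+4h \]
always hold.

(2) Apart from the amalgamation bound $g\le g_1+g_2$, there is no other asymptotic restriction. Every point of the hexagon $0\le x,y\le\frac53$, $1\le x+y\le 3$ is a limit of pairs $(g_1/g,\,g_2/g)$ coming from closed hyperbolic 3--manifolds with $h/g\to0$.
\end{abstract}

\section{Introduction}

Haken proved that Heegaard genus is additive under connected sum \cite{Ha}. When the sphere is replaced by a surface of positive genus, only half of this statement survives. Suppose that an incompressible surface $F$ of genus $h$ cuts a closed 3--manifold $M$ into $M_1$ and $M_2$, and write $g,g_1,g_2$ for the three Heegaard genera. Amalgamating splittings of the pieces gives $g\le g_1+g_2-h$. When the inequality is strict, the genus is said to degenerate.

The first limit on degeneration is due to Johannson \cite[Proposition 23.40]{Jo}, who showed that $g_1+g_2\le 5g+2h$ if the pieces are simple. Schultens \cite{Sc} obtained the same coefficient of $g$ for pieces that contain essential annuli, with an error term that counts them. Bachman, Schleimer and Sedgwick \cite{BSS} lowered the coefficient to $2$ for pieces that contain no closed essential surfaces. For ranks of fundamental groups, Weidmann \cite{We} proved a similar inequality with coefficient $3$. See \cite{BDT} for a survey.

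Degeneration does not occur when simple pieces are glued by a sufficiently complicated map, by work of Lackenby \cite{La} and Li \cite{Li}. It does occur for special maps. In the examples of Kobayashi, Qiu, Rieck and Wang \cite{KQRW} the manifold $M$ is fixed and $h$ grows. Schultens and Weidmann \cite{SW} glued a Seifert fibered space to a knot exterior along a torus so that $g\le n$, $g_1=n+1$ and $g_2=n$, and they raised the question of how large degeneration can be. Their examples are close to the line $g_1=g$. Schirmer \cite{Sr1,Sr2} showed that, under additional hypotheses on a torus gluing, the genus of a piece is at most $g+1$.

We answer the question asymptotically for simple pieces, which is the setting of Johannson's and Lackenby's theorems. The limits of the pairs $(g_1/g,\,g_2/g)$, over all sequences of such gluings with $h/g\to0$, form exactly the hexagon with vertices
\[ (1,0),\quad (\tfrac53,0),\quad (\tfrac53,\tfrac43),\quad (\tfrac43,\tfrac53),\quad (0,\tfrac53),\quad (0,1). \]
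This is Theorem~\ref{main}. In particular, a single piece can have genus larger than that of $M$ by any factor below $5/3$, but asymptotically by no more. The optimal coefficient in Johannson's inequality is $3$, and Weidmann's coefficient is already optimal among the groups of closed hyperbolic 3--manifolds. The theorem does not settle the question for each fixed value of $h$. Our examples approach the vertex $(\frac53,\frac43)$ only as $h$ grows, and we do not find the optimal constants for the torus.

The examples come first, in Sections~\ref{single} and~\ref{many}. They use an idea from \cite{SW}: a primitive annulus on one side of $F$ absorbs an annulus on the other side at no cost in genus. We apply it in both directions across $F$, along the edges of a tree, and we bound the genera of the pieces from below by cohomology with twisted coefficients. The inequalities are proved in Section~\ref{bounds}, by the method of Scharlemann and Schultens \cite{SS,Sc}. The new ingredient there is a count of connected components, which limits how unevenly the primitive annuli can be shared between the two sides. It is responsible for the constant $5/3$.

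\section{Definitions}

All 3--manifolds are compact and orientable. For compression bodies, Heegaard splittings and amalgamation, see \cite{Sc,SW}. We write $g(X)$ for the Heegaard genus of $X$, and $I$ for an interval.

\begin{defn}
A 3--manifold is \emph{anannular} if every properly embedded incompressible annulus in it is boundary parallel. It is \emph{simple} if it is irreducible and anannular, its boundary is incompressible, and every incompressible torus in it is boundary parallel.
\end{defn}

\begin{defn}
A \emph{decomposition} $M=M_1\cup_F M_2$ consists of a closed connected 3--manifold $M$ and a connected incompressible surface $F$ of genus $h\ge1$ that cuts $M$ into irreducible manifolds $M_1$ and $M_2$. It is \emph{anannular} or \emph{simple} if both $M_i$ are. We always write $g=g(M)$ and $g_i=g(M_i)$.
\end{defn}

\begin{defn}
Let $\Lambda\subset\mathbb R^2$ be the set of limits of $(g_1/g,\,g_2/g)$ along sequences of simple decompositions with $h/g\to0$. This is a closed set. Let
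\[ \cH=\{(x,y): 0\le x\le\tfrac53,\ \ 0\le y\le\tfrac53,\ \ 1\le x+y\le3\}. \]
\end{defn}

\begin{defn}
A \emph{round handle} is a copy of $S^1\times I\times I$ attached along $S^1\times I\times\partial I$. It is the union of a 1--handle and a 2--handle.
\end{defn}

Upper bounds on genus will come from counting handles. Suppose that a connected 3--manifold $X$ is built from handles attached in any order, and that $u$ is the number of 1--handles minus the number of 0--handles. Then $g(X)\le u+1$. If instead the handles are attached to a collar of a boundary component of genus $h$, then $g(X)\le u+h$. To see this, reorder the handles by index and cancel the superfluous 0--handles.

\begin{defn}
A \emph{sign} on $X$ is a class $\varepsilon\in H^1(X;\Z/2)$, regarded as a homomorphism to $\{\pm1\}$. We write $\F_\varepsilon$ for the local system on $X$ with fiber the field $\F_5$ and monodromy $\varepsilon$.
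\end{defn}

A cocycle is determined by its values on a generating set. Hence, if $X$ is connected and $\partial X$ is connected or empty,
\begin{equation}\label{lower}
\dim H^1(X;\F_\varepsilon)\le\rank\pi_1(X)\le g(X).
\end{equation}

\begin{defn}
A \emph{generalized Heegaard splitting} of a closed 3--manifold $M$ is a decomposition $M=V_1\cup W_1\cup\dots\cup V_m\cup W_m$ into compression bodies, possibly disconnected, with $\partial_+V_k=\partial_+W_k$, $\partial_-W_k=\partial_-V_{k+1}$ and $\partial_-V_1=\partial_-W_m=\emptyset$. The surfaces $\partial_+V_k$ and $\partial_-V_k$ are its \emph{thick} and \emph{thin levels}.
\end{defn}

The next statement combines the untelescoping of Scharlemann and Thompson \cite{ST} with the standard position of an incompressible surface relative to a strongly irreducible splitting. Both are recorded in \cite[Section 1]{Sc}.

\begin{thm}\label{ghs}
Let $M=M_1\cup_FM_2$ be a decomposition. Then $M$ has a generalized Heegaard splitting in which no level has a sphere component and
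\[ \sum_k\big(\chi(\partial_-V_k)-\chi(\partial_+V_k)\big)=2g-2, \]
and $F$ can be isotoped to meet the levels transversely, only in curves that are essential in both surfaces.
\end{thm}

\section{A single layer}\label{single}

Our examples are assembled from two handlebodies of genus two. The boundary of each is divided into three annuli and two pairs of pants $P_-$ and $P_+$.

\begin{exa}\label{Q}
Put the figure-eight knot in 2--bridge position, and let $Q$ be the part of its exterior that lies above the bridge sphere. The two upper arcs of the knot give annuli $A_1,A_2\subset\partial Q$. Their cores $a,b$ are meridians, and they form a basis of $\pi_1(Q)$. Let $c$ be the curve in the bridge sphere that bounds a disk separating the two lower arcs, and let $A_0$ be a neighborhood of $c$ in $\partial Q$. The knot group is $\pi_1(Q)/\langle\langle c\rangle\rangle$.

Each lower arc joins the two upper arcs, so the rest of $\partial Q$ consists of two pairs of pants $P_\pm$, and each $A_k$ runs from $P_-$ to $P_+$. Give $Q$ the sign $\varepsilon$ with $\varepsilon(a)=\varepsilon(b)=-1$. It factors through the knot group, so $\varepsilon(c)=1$.
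\end{exa}

Note that $Q$ is obtained from collars of $A_1$ and $A_2$ by attaching a single 1--handle, the upper tunnel. The same is true of the product $P\times I$, where $P$ is a pair of pants and $A_0,A_1,A_2$ are the components of $\partial P\times I$.

\begin{exa}\label{R}
Let $\Sigma$ be a once-punctured torus, and let $\xi,\eta\subset\Sigma$ be simple closed curves with algebraic intersection number $5$ and annular neighborhoods $N(\xi),N(\eta)$. Let $R=\Sigma\times[0,1]$. Its three annuli are $\partial\Sigma\times[0,1]$, $N(\eta)\times\{0\}$ and $N(\xi)\times\{1\}$, and $P_\pm$ are the two remaining parts of $\partial R$. Give $R$ the trivial sign.
\end{exa}

\begin{lem}\label{pieces}
Let $Z$ be $Q$ or $R$.
\begin{enumerate}
\item Some nonzero class in $H^1(Z;\F_\varepsilon)$ restricts to zero on $P_-$ and on $P_+$.
\item The interior of the double of $Z$ along $P_-\cup P_+$ has a complete hyperbolic metric of finite volume.
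\end{enumerate}
\end{lem}

\begin{proof}
(1) The figure-eight knot has determinant $5$. So its group maps onto the dihedral group of affine maps $z\mapsto\pm z+t$ of $\F_5$, with meridians going to reflections. The translation part is a cocycle on $Q$ with values in $\F_\varepsilon$. It is not a coboundary, because the dihedral group fixes no point of $\F_5$. Each of the groups $\pi_1(P_\pm)$ is generated by a conjugate of $a$ and a conjugate of $c$. Its image therefore has order two and fixes a point, so the restricted cocycle is a coboundary.

For $R$, the classes of $\xi$ and $\eta$ are dependent modulo $5$. So some nonzero homomorphism $H_1(\Sigma)\to\F_5$ vanishes on $\xi$, $\eta$ and $\partial\Sigma$, and hence on $H_1(P_\pm)$.

(2) The cores of the three annuli generate maximal cyclic subgroups of the free group $\pi_1(Z)$, no two of them conjugate. For $R$ this is clear. For $Q$ it holds because the figure-eight knot group is torsion free and not free. So $Z$ with these annuli is a pared manifold. By Thurston's hyperbolization theorem \cite{Mo}, it has a geometrically finite hyperbolic structure whose cusps are the three annuli. The boundary of the convex core consists of thrice-punctured spheres, which are totally geodesic (compare \cite{KMS}). By (1), $\pi_1(P_-)$ is a proper subgroup of $\pi_1(Z)$, so the structure is not Fuchsian. Doubling the convex core gives the metric.
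\end{proof}

We now define three kinds of \emph{blocks}. The boundary of a block $Y$ consists of a bottom, a top, and vertical annuli between them, and $Y$ is divided into two parts $V$ and $W$. Each vertical annulus is divided into four annuli, which from bottom to top lie in $V,W,V,W$. We call the second the \emph{$W$--dip} and the third the \emph{$V$--dip}.

\begin{exa}\label{blocks}
A \emph{pants block} is a stack
\[ (P\times I)\cup Q'\cup Q''\cup(P\times I), \]
listed from bottom to top, and glued along pairs of pants so that the annuli $A_k$ line up for $k=0,1,2$. The block is \emph{knotted} if $Q'$ and $Q''$ are copies of $Q$, and \emph{flat} if they are copies of $P\times I$. The part $V$ consists of the lower product and $Q''$. The part $W$ consists of $Q'$ and the upper product. The three vertical annuli inherit the labels $0,1,2$.

A \emph{torus block} is the union of $V=\Sigma\times[0,1]$ and $W=\Sigma\times[2,3]$. The pair of pants outside $N(\xi)$ in $\Sigma\times\{1\}$ is glued to the pair of pants outside $N(\eta)$ in $\Sigma\times\{2\}$. Their boundary curves are matched so that
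\[ \partial\Sigma\times[0,1],\qquad N(\eta)\times\{2\},\qquad N(\xi)\times\{1\},\qquad \partial\Sigma\times[2,3], \]
in this order, form one vertical annulus. We label this annulus $0$.
\end{exa}

When one torus block is stacked on another by the identity of $\Sigma$, the part $W$ of the lower block and the part $V$ of the upper block form a copy of $R$.

\begin{lem}\label{cost}
A block is obtained from a collar of the union of its bottom and its vertical annuli by attaching handles of positive index. The number of 1--handles can be taken to be two for a knotted block, zero for a flat block, and one for a torus block.
\end{lem}

\begin{proof}
A flat block is a product. In a knotted block, attach $Q''$ to the collar along $A_1$ and $A_2$, which takes one 1--handle. Then join it to the collar along $A_0$, which takes a round handle. The handlebody $Q'$ is now attached along its whole boundary, by 2--handles and a 3--handle, and the upper product changes nothing. In a torus block, $V$ is a collar of the bottom. Joining $N(\xi)$ to the collar takes a round handle, and $W$ changes nothing.
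\end{proof}

Far fewer handles are needed when blocks are glued to one another side by side.

\begin{exa}\label{layer}
Let $\cT$ be a finite tree with $p\ge1$ trivalent vertices and no other vertices except leaves. It has $p+2$ leaves and $2p+1$ edges. Choose one edge as the root. At each vertex, give the label $0$ to the edge that leads toward the root or is the root. At a trivalent vertex, label the other two edges $1$ and $2$.

Place a pants block, knotted or flat, at each trivalent vertex, and a torus block at each leaf. For each edge, glue the two vertical annuli that correspond to it, matching their four subannuli in order. We call the result a \emph{layer}. Its bottom and its top are copies of a closed surface $G$ of genus $p+2$, divided into pairs of pants and once-punctured tori with dual graph $\cT$.
\end{exa}

\begin{thm}\label{saving}
A layer is obtained from a collar of its bottom by attaching $p+2$ handles of index one and $p+2$ handles of index two.
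\end{thm}

\begin{proof}
We first build the union of the parts $V$ of all the blocks. The lower products of the pants blocks and the parts $V$ of the torus blocks fit together to form $G\times I$. Add the handlebodies $Q''$ one at a time, starting with the vertices farthest from the root. When the turn of a vertex comes, its annuli $A_1$ and $A_2$ are glued to the $V$--dips labeled $0$ of two blocks that have already been treated. This amounts to attaching one 1--handle. After $p$ such steps, it only remains to glue together the two $V$--dips on the root edge. This takes a round handle. In all we have used $p+1$ handles of index one and one handle of index two.

In the same way, the union of the parts $W$ is built from a collar of the top with $p+1$ handles of index one and one handle of index two. Turning these handles upside down completes the decomposition.
\end{proof}

If all pants blocks are knotted, Lemma~\ref{cost} spends $3p+2$ handles of index one on the separate blocks, against $p+2$ for the layer. We show next that this difference is real.

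\section{Arbitrarily many layers}\label{many}

Keep the tree $\cT$, and color its vertices $1$ and $2$ so that adjacent vertices have different colors. Let $p_i$ be the number of trivalent vertices of color $i$, and $l_i$ the number of leaves of color $i$. Every edge has one end of each color, so
\begin{equation}\label{edges}
3p_i+l_i=2p+1.
\end{equation}
The coloring divides $G$ into subsurfaces $G_1$ and $G_2$ that meet along $2p+1$ curves. Let $D$ be a connected planar surface bounded by these curves, attached so that $G_1\cup D$ and $G_2\cup D$ are orientable. These are closed connected surfaces of genus at least two.

Give $G_i$ the sign that is trivial on the punctured tori and that, on each pair of pants, is $-1$ on the curves labeled $1,2$ and $+1$ on the curve labeled $0$. An even number of the curves of $\partial D$ receive $-1$, so the sign extends over $G_i\cup D$.

We choose a simple manifold $E_i$ with boundary $G_i\cup D$ over which this sign extends. This is possible for the following reasons. There are simple manifolds with connected boundary of every genus at least two, for instance the exteriors of suitable tangles in a ball \cite{My2}. For any such manifold $E$, the image of $H^1(E;\Z/2)$ in $H^1(\partial E;\Z/2)$ is nonzero. Finally, the mapping class group of $\partial E$ is transitive on nonzero classes. The union $E_1\cup_DE_2$ has boundary $G$.

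\begin{exa}\label{M}
Choose integers $N\ge2$ and $k_1,k_2$ with $0\le k_i\le Np_i$. Over each vertex of $\cT$, stack $N$ blocks of the appropriate kind to form a \emph{column}. Among the pants blocks of color $i$, let exactly $k_i$ be knotted. Glue the columns along their vertical annuli as in Example~\ref{layer}, so that they form a stack of $N$ layers. Close up the bottom with $E_1\cup_DE_2$ and the top with its mirror image $\bar E_1\cup_{\bar D}\bar E_2$, respecting the division of $G$ and its labels.

Call the resulting closed manifold $M$. Let $M_i$ be the union of $E_i$, $\bar E_i$ and the columns of color $i$. Then $M_1$ and $M_2$ meet in a connected surface $F$, which consists of $D$, $\bar D$ and $2p+1$ annuli. Its genus is $h=2p$, whatever the value of $N$.
\end{exa}

Cut the columns of color $i$ along pairs of pants: on both sides of each copy of $Q$, at the ends of each pants column, and between $V$ and $W$ in each torus block. Keep only one surface from each family that is parallel through flat pieces. We obtain a system $\cP$ of pairs of pants in $M_i$. It cuts $M_i$ into $2k_i$ copies of $Q$, into $(N-1)l_i$ copies of $R$, and into $E_i$ and $\bar E_i$, up to collars.

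\begin{lem}\label{simple}
The decomposition in Example~\ref{M} is simple, and $M$ is hyperbolic.
\end{lem}

\begin{proof}
The argument is that of Myers' gluing lemmas \cite{My1}. Let $Z$ be one of the pieces just listed, and let $\cP_Z\subset\partial Z$ be the union of the copies of components of $\cP$. Then:
\begin{enumerate}
\item[(a)] $Z$ is irreducible, it contains no incompressible torus, and the curves of $\partial\cP_Z$ are nontrivial in $\pi_1(Z)$;
\item[(b)] every properly embedded disk in $Z$ that meets $\cP_Z$ in at most two arcs is boundary parallel;
\item[(c)] every incompressible annulus in $Z$ disjoint from $\cP_Z$ is boundary parallel.
\end{enumerate}
For $E_i$ and $\bar E_i$ these follow from simplicity. For $Q$ and $R$ they follow from Lemma~\ref{pieces}(2), since a surface violating (b) or (c) would give an essential disk or annulus in the double.

By (a), $\cP$ is incompressible and $M_i$ is irreducible. Suppose that $S$ is an essential disk in $M_i$ or, if there is none, an essential annulus. Choose $S$ to meet $\cP$ in as few components as possible. The usual innermost disk and outermost arc arguments show that these components are essential in $\cP$.

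No arc of $S\cap\cP$ cuts a disk off $S$. Otherwise an outermost such disk would be boundary parallel in its piece by (b), and the arc would be inessential in $\cP$. So if $S$ meets $\cP$, it is an annulus, and the intersection consists of spanning arcs or of core circles. In the first case, (b) shows that a rectangle of $S$ between consecutive arcs is parallel into $\cP$, and an isotopy reduces the intersection. In the second case, some circle of $S\cap\cP$ is joined to $\partial\cP$ by an annulus in $\cP$ whose interior misses $S$. Surgery along this annulus divides $S$ into two incompressible annuli, each with fewer intersections. They cannot both be boundary parallel, since $S$ is not. Thus $S$ misses $\cP$, which contradicts (b) or (c).

Finally, let $T$ be an incompressible torus meeting $\cP$ minimally. By (a) it meets $\cP$, and it does so in essential circles. Surgery as above turns $T$ into an incompressible annulus, which is boundary parallel. Since $\partial M_i$ is not a torus, $T$ then bounds a solid torus, a contradiction. So $M_i$ is simple.

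It follows that $M$ is irreducible and Haken. An incompressible torus in $M$ could be isotoped off $F$, so there is none. By Thurston's theorem \cite{Mo}, $M$ is hyperbolic.
\end{proof}

\begin{thm}\label{genera}
For the manifolds of Example~\ref{M},
\[ g(M)=N(p+2)+O(1),\qquad g(M_i)=Nl_i+2k_i+O(1), \]
where the errors are bounded independently of $N$, $k_1$ and $k_2$. The same formulas hold for the ranks of the fundamental groups.
\end{thm}

\begin{proof}
The two caps of $M$ require a bounded number of handles, so Theorem~\ref{saving} gives $g(M)\le N(p+2)+O(1)$. To build $M_i$, start with a collar of $F$. Add the rest of $E_i$, then the blocks from bottom to top, and then the rest of $\bar E_i$. Lemma~\ref{cost} gives $g(M_i)\le Nl_i+2k_i+O(1)$.

For the lower bounds we use \eqref{lower}. The signs on the pieces of $M_i$ agree on $\cP$, so they are the restrictions of a sign $\varepsilon$ on $M_i$. Choose on each piece a class with coefficients in $\F_\varepsilon$ that vanishes on the pairs of pants in its boundary. By the Mayer--Vietoris sequence, these classes are the restrictions of a class on $M_i$. Lemma~\ref{pieces}(1) therefore gives
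\[ \dim H^1(M_i;\F_\varepsilon)\ge 2k_i+(N-1)l_i. \]

For $M$ we use the trivial sign. Let $C$ be a column over a leaf. It contains $N-1$ copies of $R$. The same argument gives an $(N-1)$--dimensional subspace of $H^1(C;\F_5)$ whose elements vanish on the bottom and the top of $C$. These two punctured tori carry $H_1(\partial C)$, so the classes vanish on $\partial C$. They therefore extend to classes on $M$ that vanish on the complement of $C$. There are $p+2$ such columns, and they are disjoint. Hence $\dim H^1(M;\F_5)\ge(N-1)(p+2)$.
\end{proof}

\begin{thm}\label{realize}
Every point of the hexagon $\cH$ lies in $\Lambda$.
\end{thm}

\begin{proof}
We first list enough trees. Let $q\ge1$ and $q+1\le r\le 2q+1$. Take a path with $2q+1$ vertices, colored $2,1,2,\dots,1,2$. To each of $r-q-1$ of its vertices of color $1$, join a new vertex of color $2$. Then add leaves until all these vertices are trivalent. This gives a tree with $p_1=q$ and $p_2=r$. We may also exchange the colors. So for each $t\in[\frac13,\frac23]$ there are colored trees with $p\to\infty$ and $p_2/p\to t$.

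Fix one tree and let $N\to\infty$. Then $h=2p$ is fixed and $g\to\infty$. The numbers $k_1,k_2$ can be chosen independently, so Lemma~\ref{simple} and Theorem~\ref{genera} show that $\Lambda$ contains the rectangle
\[ \Big[\frac{l_1}{p+2},\ \frac{l_1+2p_1}{p+2}\Big]\times\Big[\frac{l_2}{p+2},\ \frac{l_2+2p_2}{p+2}\Big]. \]
Now let $p\to\infty$ and use \eqref{edges}. Since $\Lambda$ is closed, it contains
\[ [3t-1,\ t+1]\times[2-3t,\ 2-t]\qquad\text{for every } t\in[\tfrac13,\tfrac23]. \]
A point $(x,y)$ lies in one of these rectangles if
\[ \max\Big\{\frac13,\ x-1,\ \frac{2-y}3\Big\}\le\min\Big\{\frac23,\ 2-y,\ \frac{x+1}3\Big\}. \]
Each of the nine inequalities contained in this condition holds on $\cH$.
\end{proof}

For instance, take $p_1=q$ and $p_2=2q+1$, and let all pants blocks be knotted. Then $h=6q+2$, and up to bounded errors
\begin{equation}\label{corner}
g=(3q+3)N,\qquad g_1=(5q+3)N,\qquad g_2=(4q+2)N.
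\end{equation}

\section{No further degeneration}\label{bounds}

We now show that these examples are extremal.

\begin{thm}\label{ineq}
Every anannular decomposition satisfies
\[ g_i\le\frac{5g+9h-10}{3}\quad(i=1,2),\qquad g_1+g_2\le 3g+4h-5. \]
\end{thm}

Fix a generalized Heegaard splitting as in Theorem~\ref{ghs}. Among the positions of $F$ allowed by that theorem, choose one with the fewest curves of intersection with the levels.

Suppose first that there are no such curves. Then $F$ lies in a compression body, so it is parallel to a component of a thin level, and we may take it to be that component. The splitting gives a handle decomposition of $M$ with $g-1$ more 1--handles than 0--handles. One piece is built from its share of these handles, and the other from a collar of $F$ and the remaining handles. Hence $g_1+g_2\le g+h$. Since $g_1,g_2\ge h$, we also have $g_i\le g$. As $g,h\ge1$, Theorem~\ref{ineq} follows in this case. From now on we assume that $F$ meets the levels.

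\begin{lem}\label{position}
\begin{enumerate}
\item If $S$ is a level, then every component of $S\cap M_i$ with nonempty boundary has negative Euler characteristic.
\item If $C$ is one of the compression bodies, then every component of $F\cap C$ is incompressible in $C$, is not a disk, and meets $\partial_+C$.
\end{enumerate}
\end{lem}

\begin{proof}
All curves of intersection are essential in both surfaces. So no component in (1) or (2) is a disk, and all of them that are annuli or lie in $F$ are incompressible.

Suppose that a component $A$ of $S\cap M_i$ is an annulus. As $M_i$ is anannular, $A$ is parallel to an annulus in $F$. Isotope $F$ across the solid torus between them, to a position just beyond $A$. This removes $\partial A$ from the intersection with the levels and creates no new curves, contrary to minimality.

A component of $F\cap C$ that misses $\partial_+C$ can be isotoped off a complete system of meridian disks. It is then parallel into $\partial_-C$ by \cite[Section 3]{Wa}. Pushing an innermost such component across $\partial_-C$ again contradicts minimality.
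\end{proof}

We shall grow $M$ from the empty set through an increasing sequence of submanifolds $Z$, and watch $Z\cap M_1$ and $Z\cap M_2$. Besides attaching handles away from $F$, we allow two moves across $F$. In both, a bicollar of part of $F$ is added to $Z$, and its halves with parameters in $[-1,0]$ and $[0,1]$ lie on opposite sides of $F$.

\begin{defn}\label{moves}
In an \emph{annulus move} we add $A\times[-1,1]$, where $A\subset F$ is an annulus and the bicollar meets $Z$ exactly in $A\times\{-1\}$. On the side of $A\times[0,1]$, the set $Z$ acquires a new solid torus component. We call this a \emph{birth}. On the other side, an annulus in the frontier of $Z$ is pushed out to $F$. We call this a \emph{contact}.

In a \emph{band move} we add $\beta\times[-1,1]$, where $\beta\subset F$ is a rectangle with two opposite edges $e,e'$, and the bicollar meets $Z$ exactly in
\[ \big((e\cup e')\times[-1,1]\big)\cup\big(\beta\times\{-1\}\big). \]
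On the side of $\beta\times[0,1]$, the set $Z$ acquires a 1--handle running along $F$, which we call a \emph{band}. On the other side it acquires a ball attached along a disk.
\end{defn}

Consider what happens to $Z$ when the complement of $Z$ undergoes one of these moves and we run time backwards. A band move becomes a band move. An annulus move becomes the following. On the side of the birth, a solid torus component of the complement is filled in. On the side of the contact, a solid torus $A\times[-1,0]$ is attached to $Z$ along $\partial A\times[-1,0]$. We call the latter a \emph{join}.

\begin{lem}\label{build}
Each compression body $C$ of the splitting is obtained from a collar of $\partial_-C$, meeting $F$ in vertical annuli, by annulus moves, band moves, and the attachment of 0--handles and 1--handles away from $F$.
\end{lem}

\begin{proof}
We prove this for any disjoint union $C$ of compression bodies and balls such that $F\cap C$ satisfies Lemma~\ref{position}(2). We use induction on the pair $(-\chi(F\cap C),\,|F\cap C|)$, ordered lexicographically.

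Choose a complete system of meridian disks that meets $F\cap C$ minimally. If it meets $F\cap C$, an outermost arc gives a boundary compressing disk $\Delta$ for $F\cap C$ toward $\partial_+C$. If it does not, then $F\cap C$ lies in a product $\partial_-C\times I$. There it either has such a disk $\Delta$ or consists of vertical annuli; see \cite[Section 3]{Wa} or \cite[Section 2]{Sc}. In the last case $C$ is a collar of $\partial_-C$ together with 0--handles and 1--handles that miss $F$, and we are done. So suppose that $\Delta$ exists, and say $\Delta\subset M_i$.

Suppose that $\Delta$ meets a component of $F\cap C$ that is not an annulus. Remove a small neighborhood of $\Delta$ from $C$. What remains is homeomorphic to $C$, and $C$ is recovered from it by a band move with its band in $M_i$. The surface $F\cap C$ has been cut along an essential arc, and no disk has been created.

Suppose instead that $\Delta$ meets an annulus $A$. A regular neighborhood of $A\cup\Delta$ in $C\cap M_i$ is a solid torus $A\times[0,1]$, and its frontier in $C\cap M_i$ is a disk with boundary in $\partial_+C$. Cut $C$ along this disk, and then remove $A\times[-1,1]$. What remains is again a union of compression bodies and balls. From it $C$ is recovered by an annulus move with its birth in $M_i$, followed by a 1--handle in $M_i$.

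In both cases the smaller manifold satisfies the hypothesis and has lower complexity.
\end{proof}

Apply Lemma~\ref{build} to each $V_k$. Apply it also to each $W_k$, and run those moves backwards. This grows $M$ from the empty set. Summing over all the $V_k$, let
\begin{itemize}
\item $u_i$ be the number of 1--handles minus the number of 0--handles in $M_i$, bands not included;
\item $s_i$ be the number of bands in $M_i$;
\item $b_i$ be the number of births in $M_i$.
\end{itemize}
Put $v_i=u_i+s_i$ and $s=s_1+s_2$. Let $u_i',s_i',b_i',v_i',s'$ be the corresponding sums over all the $W_k$, each built from its own negative boundary. We write $\{i,j\}=\{1,2\}$. Then
\begin{equation}\label{euler}
u_1+u_2=g-1,\qquad s+s'=2h-2,\qquad 2v_i-s=2v_i'-s'.
\end{equation}
The first equation comes from Theorem~\ref{ghs}. The second holds because each band move lowers $\chi(Z\cap F)$ by one, while the other moves leave it unchanged. For the third, consider the part of the frontier of $Z$ that lies in $M_i$. It is empty at the start and at the end. The $V_k$ lower its Euler characteristic by $2u_i+s_i-s_j=2v_i-s$ in total, and the $W_k$ raise it by $2v_i'-s'$.

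Theorem~\ref{ineq} follows from three estimates. The first is a version of the main construction of \cite{Sc}. The second is a version, for one side at a time, of the count of dipping annuli in \cite{SS}.

\begin{lem}\label{one}
$g_i\le h+u_i+b_j$.
\end{lem}

\begin{proof}
Attach an external collar $F\times I$ to $M_i$, and follow the union of this collar with $Z\cap M_i$. Handles attached away from $F$ remain handles of the same index. Those that come from the $W_k$ have index two or three. The other moves have the following effects.
\begin{itemize}
\item A birth, a join or a band does not change the union, up to isotopy.
\item The other half of a band move is a ball attached along an annulus, that is, a 2--handle.
\item Filling in a solid torus takes a 2--handle and a 3--handle.
\item A contact is a round handle.
\end{itemize}
The contacts in $M_i$ correspond to the $b_j$ births in $M_j$. So $M_i$ is built on a collar of $F$ with $u_i+b_j$ more 1--handles than 0--handles.
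\end{proof}

\begin{lem}\label{two}
$b_i\le2v_i$ and $b_i'\le 2v_i'$.
\end{lem}

\begin{proof}
Let $C$ be one of the compression bodies, and let $X$ be a component of $C\cap M_i$. Let $b$ be the number of births in $X$. Let $v$ be the number of 1--handles and bands in $X$ minus the number of 0--handles. It suffices to prove $b\le 2v$.

As $X$ grows, each birth and each 0--handle adds a component. Each 1--handle or band reduces the number of components by at most one, and the other moves do not change it. If $X$ meets $\partial_-C$, there is at least one component at the start. Hence $0\le b\le v$, and we are done.

If $X$ misses $\partial_-C$, the same count gives $b\le v+1$, and moreover $\chi(\partial X)=2\chi(X)=-2v$. The surface $\partial X$ is made of components of $F\cap C$ and of $\partial_+C\cap M_i$, none with positive Euler characteristic. So $v\ge0$. If $b>0$, then $X$ meets $F$, and Lemma~\ref{position}(1) gives $\chi(\partial X)<0$. Then $v\ge1$ and $b\le v+1\le2v$.
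\end{proof}

The third estimate uses the fact that $M_i$ is connected. The many components born on one side must be joined, and joins on that side require births, in reversed time, on the other side.

\begin{lem}\label{three}
$b_i\le v_i+b_j'+s'+1$.
\end{lem}

\begin{proof}
Follow the number of components of $Z\cap M_i$ through the entire process. It starts at zero and ends at one. It rises by one at each birth and each 0--handle. It can fall only at a 1--handle, a band or a join, and then only by one. The $W_k$ contribute no 1--handles, at most $s'$ bands, and exactly $b_j'$ joins to $M_i$. Hence $b_i-v_i-s'-b_j'\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Turning the generalized Heegaard splitting upside down if necessary, we may assume that $s\le s'$. By \eqref{euler}, we then have $s\le h-1$ and $v_1+v_2=g-1+s$. Lemmas~\ref{one} and~\ref{two} give
\[ g_1+g_2\le 2h+(g-1)+2(g-1+s)\le 3g+4h-5. \]

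For a single piece, we bound $b_j$ in two ways. Lemma~\ref{two} gives $b_j\le2v_j$. Lemmas~\ref{three} and~\ref{two}, together with \eqref{euler}, give
\[ b_j\le v_j+2v_i'+s'+1=v_j+2v_i+2s'-s+1. \]
Adding two thirds of the first bound to one third of the second, we obtain
\[ b_j\le\tfrac53v_j+\tfrac23v_i+\tfrac13(2s'-s+1). \]
Since $u_i\le v_i$, Lemma~\ref{one} now gives
\[ g_i\le h+\tfrac53(g-1+s)+\tfrac13(2s'-s+1)=h+\tfrac13(5g-4)+\tfrac13(4s+2s'). \]
Finally, $4s+2s'\le3(s+s')=6h-6$, and so $g_i\le\frac13(5g+9h-10)$.
\end{proof}

\begin{thm}\label{main}
The set $\Lambda$ of limits of $(g_1/g,\,g_2/g)$, along simple decompositions with $h/g\to0$, is the hexagon
\[ 0\le x\le\tfrac53,\qquad 0\le y\le\tfrac53,\qquad 1\le x+y\le 3. \]
Each of its points is a limit along closed hyperbolic 3--manifolds.
\end{thm}

\begin{proof}
Theorem~\ref{ineq} and the amalgamation bound $g\le g_1+g_2-h$ show that $\Lambda\subset\cH$. Theorem~\ref{realize} gives the reverse inclusion, and its examples are hyperbolic by Lemma~\ref{simple}.
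\end{proof}

\begin{cor}
The largest constant $\lambda$ for which an inequality $g\ge\lambda g_1-f(h)$ holds for all simple decompositions, for some function $f$, is $3/5$. The largest constant $\mu$ for which an inequality $g\ge\mu(g_1+g_2)-f(h)$ holds is $1/3$. The coefficient in Weidmann's inequality \cite{We}
\[ \rank(A*_CB)\ge\tfrac13\,(\rank A+\rank B-2\rank C+5), \]
for proper amalgams with $C$ malnormal, cannot be increased, even for fundamental groups of closed hyperbolic 3--manifolds and with any other dependence on $\rank C$.
\end{cor}

\begin{proof}
The constants $3/5$ and $1/3$ are admissible by Theorem~\ref{ineq}. To see that they cannot be increased, let $N\to\infty$ in \eqref{corner} with $q$ fixed, and then let $q\to\infty$. By Theorem~\ref{genera}, the formulas \eqref{corner} also hold for ranks. The subgroup $\pi_1(F)$ is malnormal because the pieces are simple, and its rank does not depend on $N$.
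\end{proof}

\begin{rem}
The constant $5/3$ requires both pieces to be anannular. In Example~\ref{M}, give every vertex the color $1$, and separate adjacent columns by products $\text{annulus}\times I$ of color $2$. The surface $D$ then has $4p+2$ boundary curves. The proofs of Section~\ref{many} show that $M_1$ is simple and that, when all pants blocks are knotted, $g_1/g\to(3p+2)/(p+2)$ as $N\to\infty$. This ratio tends to $3$ with $p$.
\end{rem}

\end{document}
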